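\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=30mm, top=25mm, right=30mm, bottom=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\GL}{\mathrm{GL}}

\title{A short proof of regularity for profinite isomorphisms\\ of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hanany's theorem that profinite isomorphisms of finite-volume hyperbolic $3$-manifolds are regular. To show that Liu's unit $\mu$ is $\pm 1$, the only arithmetic we need is the pigeonhole principle and the fact that a non-zero algebraic integer has norm at least $1$ in absolute value.
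\end{abstract}

\section{Introduction}
This note gives a new proof of the following theorem of Hanany \cite[Theorem 1.1]{Han26}.

\begin{theorem}
\label{main}
If $M_1$ and $M_2$ are finite-volume hyperbolic $3$-manifolds, then every isomorphism $\Phi\colon \widehat{\pi_1(M_1)} \to \widehat{\pi_1(M_2)}$ is regular (see Definition \ref{regular}).
\end{theorem}

Regularity was introduced by Boileau and Friedl \cite{BF20}. Liu showed that $\Phi$ acts on first cohomology as an integral isomorphism multiplied by a unit $\mu \in \hZ^\times$ \cite{Liu23}, and later that $\mu^2 = 1$ \cite{Liu25}. The content of Theorem \ref{main} is that $\mu = \pm 1$. For cusped manifolds this was first proved by Xu \cite{Xu25}.

Like Liu and Hanany, we pass to a fibred cover whose homological monodromy has an eigenvalue outside the unit circle. From there, the Cayley--Hamilton theorem reduces Theorem \ref{main} to a statement about a single integer matrix, which we prove from scratch.

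\begin{theorem}
\label{matrix}
Suppose that $A \in \GL_d(\Z)$ has a complex eigenvalue $\alpha$ with $|\alpha| > 1$, and let $\mu \in \hZ$. If $g(A^\mu) = 0$ for some non-zero $g \in \Z[t]$, then $\mu \in \Z$.
\end{theorem}

The idea is to write $g = \sum c_j t^j$ and read the exponents of $g(A^\mu) = \sum c_j A^{j\mu}$ as points of the circle $\Z/n$. They leave a long gap, and cutting the circle there gives a polynomial $P$ whose degree is at most a fixed fraction of $n$, such that $\alpha^n - 1$ divides $P(\alpha)$. Comparing norms forces $P(\alpha) = 0$ for suitable $n$. But if $\mu \notin \Z$, the exponents of $P$ are so far apart that its leading term cannot be cancelled.

\begin{remark}
We know of two earlier direct proofs that cover closed manifolds. Both start, as we do, from Liu's theorem in \cite{Liu23}.

Hanany's proof uses the two results that we quote, Theorems \ref{liu} and \ref{cover}, and four more. These are Liu's comparison of Alexander ideals in $\hZ[[\hZ]]$; Ueki's theorem \cite{Uek18}, which rests on Fried's work on cyclic resultants; the identity $\mu^2 = 1$, which rests on Mahler's $p$-adic transcendence theorem \cite{Mah35}; and Schinzel's primitive divisor theorem \cite{Sch74}, which rests on linear forms in logarithms. We use none of the four.

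Hou \cite{Hou26} compares a triple cup product with a Massey product, using goodness of $3$-manifold groups and the virtual domination theorem of Liu and Sun \cite{LS18}. That argument is for closed manifolds, and cusps are dealt with separately. Ours quotes Theorem \ref{cover} in place of virtual domination, needs neither goodness nor any cohomology above degree one, and treats closed and cusped manifolds together.

Theorem \ref{main} also follows from the much stronger rigidity theorems of \cite{Xu26} and \cite{Hou26}, which play no part here.
\end{remark}

The same method gives the next statement, although it is not needed for Theorem \ref{main}. Taking $f = g$ and $\mu \in \hZ^\times$ recovers \cite[Theorems 1.2 and 1.4]{Han26}.

\begin{theorem}
\label{laurent}
Let $f, g \in \Z[t, t^{-1}]$ be non-zero, and suppose that $f$ has a root $\alpha \in \mathbb{C}^\times$ of infinite multiplicative order. If $\mu \in \hZ$ and $g(t^\mu)$ lies in the ideal $(f(t))$ of $\hZ[[\hZ]]$, then $\mu \in \Z$.
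\end{theorem}

\subsection{Structure of the note}
Section \ref{preliminaries} fixes notation and states the two quoted theorems. Section \ref{proof} contains the proofs of Theorems \ref{matrix} and \ref{main}. Section \ref{generalisations} extends the argument to Laurent polynomials and to other finitely generated groups.

\section{Preliminaries}
\label{preliminaries}
Write $G_i = \pi_1(M_i)$. We regard $H^1(M_i, \hZ) = H^1(M_i, \Z) \otimes \hZ$ as the group of continuous homomorphisms $\widehat{G_i} \to \hZ$. Then $H^1(M_i, \Z)$ consists of those that take integer values on $G_i$, and $\Phi$ induces the isomorphism $\Phi^*\colon H^1(M_2, \hZ) \to H^1(M_1, \hZ)$, $\psi \mapsto \psi \circ \Phi$.

\begin{definition}
\label{regular}
We call $\Phi$ $\hZ^\times$-regular if $\Phi^* = \mu F$ for some $\mu \in \hZ^\times$ and some isomorphism $F\colon H^1(M_2, \Z) \to H^1(M_1, \Z)$. We call it regular if $\mu$ can be taken to be $\pm 1$, that is, if $\Phi^*$ maps $H^1(M_2, \Z)$ onto $H^1(M_1, \Z)$.
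\end{definition}

Let $M$ be an orientable finite-volume hyperbolic $3$-manifold, with any cusps truncated. By a \emph{fibred class} we mean a surjection $\varphi\colon \pi_1(M) \to \Z$ induced by a fibration over the circle. Its kernel is the fundamental group of a compact connected orientable surface, so has abelianisation $\Z^d$ for some $d$. Conjugation by any element of $\varphi^{-1}(1)$ acts on this abelianisation by a matrix in $\GL_d(\Z)$, the \emph{homological monodromy} of $\varphi$.

Our first input is due to Liu \cite[Theorems 1.2 and 1.3; see also Theorem 5.1 and Corollary 6.2]{Liu23}. It places no restriction on the unit $\mu$.

\begin{theorem}
\label{liu}
If $M_1, M_2$ are orientable finite-volume hyperbolic $3$-manifolds, then every isomorphism $\Phi\colon \widehat{G_1} \to \widehat{G_2}$ is $\hZ^\times$-regular, and the associated map $F$ sends fibred classes to fibred classes.
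\end{theorem}

For the second, recall that every finite-volume hyperbolic $3$-manifold has an orientable fibred finite cover, by Agol and Wise \cite{Ago08, Ago13, Wis21}. The monodromy is pseudo-Anosov, so by Liu \cite[Theorem 1.2]{Liu20} it has a lift to a connected finite cover of the fibre whose action on first homology has spectral radius greater than $1$. Taking the mapping torus of this lift gives the following.

\begin{theorem}
\label{cover}
Every finite-volume hyperbolic $3$-manifold has an orientable finite cover with a fibred class whose homological monodromy has an eigenvalue of modulus greater than $1$.
\end{theorem}

Finally, we recall some facts about $\hZ$. The only integers in $\hZ^\times$ are $\pm 1$. The group $\hZ/\Z$ is torsion-free: if $a\mu = b$ with $a, b \in \Z$ and $a \geq 1$, then reducing modulo $a$ shows that $a \mid b$, and so $\mu = b/a \in \Z$. For $A \in \GL_d(\Z)$ and $\mu \in \hZ$, the power $A^\mu$ is taken in $\GL_d(\hZ)$. Explicitly, $A^\mu \equiv A^\nu \pmod q$ for any integer $\nu$ congruent to $\mu$ modulo the order of $A$ in $\GL_d(\Z/q)$.

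\section{Proof of regularity}
\label{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Write $g = \sum_{j=0}^k c_j t^j$, put $L = \sum_j |c_j|$, and fix a positive integer $C$ with $|\alpha|^C > L$. Suppose that $\mu \notin \Z$. Since $\hZ/\Z$ is torsion-free, the finitely many elements $a\mu - b$, for integers $1 \leq a \leq k$ and $|b| \leq C$, are all non-zero. Fix $N \geq 1$ such that they are all non-zero modulo $N$.

Let $n$ be a positive multiple of $N$. The points $0, \mu, \dots, k\mu$ cut the circle $\Z/n$ into $k+1$ arcs, one of which has length at least $n/(k+1)$. Rotating the circle so that this arc ends at $0$, we find integers $s, m_0, \dots, m_k$ with
\begin{equation}
\label{exponents}
m_j \equiv s + j\mu \pmod n, \qquad 0 \leq m_j \leq n - \frac{n}{k+1}.
\end{equation}
Set
\[
P(t) = \sum_{j=0}^k c_j t^{m_j}, \qquad w = \frac{P(\alpha)}{\alpha^n - 1}.
\]

\emph{The number $w$ is non-zero.} For $i < j$ we have $m_j - m_i \equiv (j-i)\mu \pmod N$, so $|m_j - m_i| > C$ by the choice of $N$. Hence $P \neq 0$, and if $m$ is its degree then
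\[
|P(\alpha)| \geq |\alpha|^m - L|\alpha|^{m-C} > 0.
\]

\emph{The number $w$ is an algebraic integer.} Let $E = \Z^d/(A^n - I)\Z^d$. As $A^n$ acts trivially on $E$, the congruences in \eqref{exponents} show that $P(A)$ acts on $E/qE$ as $A^s g(A^\mu) = 0$, for every $q \geq 1$. Since $E$ is a finitely generated abelian group, $\bigcap_q qE = 0$, and so $P(A)$ kills $E$. In other words, $P(A) = (A^n - I)W$ for some integer matrix $W$. Multiplying on the left by a non-zero row vector $x$ with $xA = \alpha x$ gives $xW = wx$. Thus $w$ is an eigenvalue of an integer matrix.

\emph{The norm of $w$ is too small.} Let $\alpha = \alpha_1, \dots, \alpha_r$ be the Galois conjugates of $\alpha$. None is a root of unity. By \eqref{exponents} we have $|P(\alpha_i)| \leq L \max(1, |\alpha_i|)^n$, and for $i = 1$ this bound improves by a factor $|\alpha|^{-n/(k+1)}$. The norm of $w$ is a non-zero integer, so
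\begin{equation}
\label{norm}
1 \leq |\mathrm{Norm}_{\Q(\alpha)/\Q}(w)| \leq L^r\, |\alpha|^{-n/(k+1)} \prod_{i=1}^r \frac{\max(1, |\alpha_i|)^n}{|\alpha_i^n - 1|}.
\end{equation}
In the product, the factors with $|\alpha_i| \neq 1$ tend to $1$ as $n \to \infty$. For the remaining indices, if any, the numbers $\alpha_i^N$ are the coordinates of a point $z$ of a compact torus. As in any compact metric group, there are integers $e \to \infty$ along which $z^e \to 1$. Along $n = N(e+1)$, the remaining factors therefore tend to the finite limits $|\alpha_i^N - 1|^{-1}$. So the right-hand side of \eqref{norm} tends to $0$ along this sequence, a contradiction.
\end{proof}

\begin{remark}
Domination by the leading term of a lacunary polynomial, and Liouville's lower bound for a norm, are classical devices. Theorem \ref{matrix} can also be deduced from the rank one case of Skolem's conjecture, applied to the power sums $x \mapsto g(\alpha^{\nu + Nx})$ with $\nu \equiv \mu \pmod N$. That case was proved by Bartolome, Bilu and Luca \cite{BBL13} using deep results in Diophantine approximation. Our contribution is the elementary proof.
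\end{remark}

In the next proof, the relation between the two monodromies is a matrix form of the ideal equality used in \cite{Uek18} and \cite[Section 7]{Liu23}. We check it directly.

\begin{proof}[Proof of Theorem \ref{main}]
We may pass to finite covers. Indeed, each finite-index subgroup $G_2' \leq G_2$ corresponds to a finite-index subgroup $G_1' \leq G_1$ such that $\Phi$ restricts to an isomorphism $\widehat{G_1'} \to \widehat{G_2'}$. Suppose that this restriction is regular, and let $\psi \in H^1(M_2, \Z)$. Then $\psi \circ \Phi$ takes integer values on $G_1'$, and hence on $G_1$, because $\hZ/\Z$ is torsion-free. The same applies to $\Phi^{-1}$, so $\Phi$ is regular.

We may therefore assume that $M_1$ is orientable, and then, by Theorem \ref{cover}, that $M_2$ is orientable and has a fibred class $\varphi_2$ whose homological monodromy $A$ has an eigenvalue of modulus greater than $1$. Write $\Phi^* = \mu F$ as in Theorem \ref{liu}. Then $\varphi_1 = F(\varphi_2)$ is a fibred class, and
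\begin{equation}
\label{aligned}
\varphi_2 \circ \Phi = \mu \varphi_1.
\end{equation}
Let $B$ be the homological monodromy of $\varphi_1$ and let $g$ be its characteristic polynomial, so that $g(B) = 0$. We claim that $g(A^\mu) = 0$.

Write $G_i = K_i \rtimes \langle t_i \rangle$, where $K_i = \ker(\varphi_i|_{G_i})$ and $\varphi_i(t_i) = 1$, and let $V_i$ be the abelianisation of $K_i$. Fix $q \geq 1$ and let $\bar A$ be the reduction of $A$ modulo $q$. The natural map from $G_2$ onto the finite group $(V_2/qV_2) \rtimes \langle \bar A \rangle$ extends to a continuous homomorphism $\rho$ on $\widehat{G_2}$. For $y \in \widehat{G_2}$, conjugation by $\rho(y)$ acts on $V_2/qV_2$ as $\bar A^{\varphi_2(y)}$.

By right exactness of profinite completion, $K_i$ is dense in the kernel of $\varphi_i\colon \widehat{G_i} \to \hZ$. By \eqref{aligned}, $\Phi$ carries the first of these kernels onto the second. Hence $\rho\Phi(K_1) = \rho(K_2) = V_2/qV_2$, and $\rho\Phi$ induces a surjection $\theta\colon V_1 \to V_2/qV_2$. Since $\varphi_2(\Phi(t_1)) = \mu$, conjugating by $t_1$ gives $\theta B = \bar A^\mu \theta$. Therefore
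\[
g(\bar A^\mu)\,\theta = \theta\, g(B) = 0,
\]
and so $g(\bar A^\mu) = 0$. As $q$ was arbitrary, the claim follows.

Theorem \ref{matrix} now gives $\mu \in \Z \cap \hZ^\times = \{\pm 1\}$.
\end{proof}

\section{Generalisations}
\label{generalisations}
\subsection{Arbitrary Laurent polynomials}
Recall that $\hZ[[\hZ]] = \varprojlim_{q,n} (\Z/q)[t]/(t^n - 1)$. A root of $f$ need not be an algebraic integer, so we use the product formula in place of the norm.

\begin{proof}[Proof of Theorem \ref{laurent}]
After multiplying $g$ by a power of $t$, we may write $g = \sum_{j=0}^k c_j t^j$. Put $L = \sum_j |c_j|$. For a place $v$ of $\Q(\alpha)$, let $d_v$ be the local degree, and let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$. By Kronecker's theorem there is a place $u$ with $|\alpha|_u > 1$. Fix a positive integer $C$ such that $|c_j|_u |\alpha|_u^C > L$ whenever $c_j \neq 0$.

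Suppose that $\mu \notin \Z$, and define $N$, $n$, $s$, $m_j$, $P$ and $w$ as in the proof of Theorem \ref{matrix}. The leading term of $P(\alpha)$ exceeds the sum of the others at $u$, so $w \neq 0$.

The ring $E = \Z[t, t^{-1}]/(f, t^n - 1)$ is finitely generated as an abelian group, and the image of $P$ in every $E/qE$ is $t^s g(t^\mu) = 0$. Hence $P \in (f, t^n - 1)$, and evaluating at $\alpha$ shows that $w \in \Z[\alpha, \alpha^{-1}]$. Let $S$ be the finite set consisting of the archimedean places and the places with $|\alpha|_v \neq 1$. Then $|w|_v \leq 1$ for $v \notin S$, so the product formula and \eqref{exponents} give
\[
1 \leq \prod_{v \in S} |w|_v^{d_v} \leq |\alpha|_u^{-d_u n/(k+1)} \prod_{v \in S} \left( \frac{L \max(1, |\alpha|_v)^n}{|\alpha^n - 1|_v} \right)^{d_v}.
\]
The factors with $|\alpha|_v \neq 1$ converge as $n \to \infty$. The others are archimedean, and as before they stay bounded along some sequence of multiples $n \to \infty$ of $N$. Along this sequence the right-hand side tends to $0$, a contradiction.
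\end{proof}

\subsection{Other finitely generated groups}
Once \eqref{aligned} is known, the proof of Theorem \ref{main} uses nothing about $B$ except that it satisfies some non-zero integer polynomial. This is automatic, so even the assertion about fibred classes in Theorem \ref{liu} can be avoided.

\begin{corollary}
\label{groups}
Let $G_1, G_2$ be finitely generated groups with surjections $\varphi_i\colon G_i \to \Z$, and let $\Phi\colon \widehat{G_1} \to \widehat{G_2}$ be an isomorphism with $\varphi_2 \circ \Phi = \mu\varphi_1$ for some $\mu \in \hZ^\times$. Suppose that $\ker \varphi_2 \leq G_2$ has abelianisation $\Z^d$, on which the monodromy has an eigenvalue of modulus greater than $1$. Then $\mu = \pm 1$.
\end{corollary}

\begin{proof}
Define $K_i$, $t_i$ and $V_i$ as in the proof of Theorem \ref{main}. Each $V_i$ is a finitely generated $\Z[t, t^{-1}]$-module, with $t$ acting as conjugation by $t_i$. The subgroup $K_i \rtimes \langle t_i^n \rangle$ has abelianisation $\Z \oplus V_i/(t^n - 1)V_i$. Since $\Phi$ identifies the completions of these two subgroups, they have the same first Betti number. Thus $V_1/(t^n - 1)V_1$ has rank at most $d$ for every $n \geq 1$.

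A non-zero free summand of the $\Q[t, t^{-1}]$-module $V_1 \otimes \Q$ would make this rank at least $n$. So $V_1$ is a torsion $\Z[t, t^{-1}]$-module, and some non-zero $g \in \Z[t]$ annihilates it. With this $g$, the argument of Section \ref{proof} shows that the monodromy $A$ of $\varphi_2$ satisfies $g(A^\mu) = 0$, and Theorem \ref{matrix} applies.
\end{proof}

\end{document}
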